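\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,times,enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep,topsep=2pt}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\ret}{{\textup{r\'et}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\iMap}{\underline{\mathrm{Map}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
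\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Sign changes and unstable real-\'etale homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Asok, Bachmann, Elmanto and Hopkins: over an arbitrary scheme $S$, motivic spaces with real-\'etale descent are the same as sheaves on the real spectrum of $S$, and the real-\'etale localization of a pointed connected motivic space is its $\rho$-telescope. The main point is that the real-\'etale topology is generated by the Nisnevich topology and two explicit kinds of covers, for which descent can be read off from the invertibility of $\rho$.
\end{abstract}

{\footnotesize\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}
The real spectrum $RS$ of a scheme $S$ parametrizes the orderings of the residue fields of $S$. Sheaves on this space can be described algebraically by means of the real-\'etale topology, which goes back to Coste and Roy \cite{CR} and was developed by Scheiderer \cite{Sch}.

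Seen through the real spectrum, the affine line is an interval and $\Gm$ is a pair of intervals. This suggests a link between real-\'etale descent in motivic homotopy theory \cite{MV} and the pointed map $\rho:S^0\to\Gm$ given by the unit $-1$. Bachmann established the link for motivic spectra: inverting $\rho$ and imposing real-\'etale descent both produce sheaves of spectra on $RS$ (see \cite{Bac18}, and \cite[Theorem 4.2]{Bac21} for general $S$). Asok, Bachmann, Elmanto and Hopkins then proved an unstable version \cite[Theorem 1.1]{ABEH}. Theirs is the only proof known to us, and the purpose of this note is to give a simpler one.

Let $\Spc(S)$ be the $\infty$-category of $\A^1$-invariant Nisnevich sheaves of spaces on $\Sm_S$, and let $\Spc_\ret(S)$ be its full subcategory of real-\'etale sheaves. Restriction to the small site has a left adjoint
\[
e:\Shv(S_\ret)\longrightarrow\Shv_\ret(\Sm_S),
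\]
namely left Kan extension followed by sheafification. As in \cite{ABEH}, sheaves in its essential image are called \emph{locally constant}.

\begin{theorem}[Asok--Bachmann--Elmanto--Hopkins; see Theorems \ref{thm:comparison} and \ref{thm:telescope}]\label{thm:intro}
The following hold over every scheme $S$.
\begin{enumerate}
\item Every $E\in\Spc_\ret(S)$ is locally constant, and $\rho^*:\Omega_\Gm E\to E$ is an equivalence for each base point of $E$.
\item Every locally constant sheaf is $\A^1$-invariant, and $e$ induces an equivalence $\Shv(S_\ret)\simeq\Spc_\ret(S)$.
\item For connected $X\in\Spc(S)_*$, the motivic space
\[
X[\rho^{-1}]=\colim\bigl(X\xrightarrow{\rho\wedge\id}\Gm\wedge X\xrightarrow{\rho\wedge\id}\Gm\wedge\Gm\wedge X\longrightarrow\cdots\bigr)
\]
lies in $\Spc_\ret(S)$, and is initial among objects of $\Spc_\ret(S)$ receiving a map from $X$.
\end{enumerate}
\end{theorem}

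\begin{rem}[What is used]
Besides general sheaf theory, our inputs are Nisnevich excision, Hensel's lemma, the Artin--Schreier theory of ordered fields, and the foundational facts on real spectra recalled in \S\ref{sec:ret}. The proof in \cite{ABEH} also uses the Morel--Voevodsky localization and purity theorems, Morel's computations of homotopy sheaves over fields, Jacobson's theorem on the powers of the fundamental ideal, surjectivity of transfers, an explicit equivalence $\Gm\wedge\mathbb P^1\simeq\mathrm{SL}_2$, and James constructions. None of these is needed here. We also work directly over $S$, with no reduction to finite dimension and no hypercovers.
\end{rem}

\subsection*{Proof structure}
The first three steps below give the descent assertion in part (3), and the fourth gives parts (1) and (2).
\begin{enumerate}
\item The loop space $G$ of $X[\rho^{-1}]$ is $\rho$-local. The reason is that a quarter turn of $\A^2\setminus0$ is homotopic to the identity.
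\item Suppose that a polynomial $f$ has $f(0)=1$ and $f(1)=-1$, and that its zero scheme $D$ is \'etale. Then $\rho$ factors as
\[
S^0\longrightarrow\A^1\setminus D\xrightarrow{\ f\ }\Gm .
\]
By excision, the suspension of the middle term comes from $D$. It follows formally that $G$ has descent along $D$. A second factorization of $\rho$ shows that $G$ vanishes wherever $-1$ is a square.
\item These two facts, together with Nisnevich descent, imply real-\'etale descent. This is a statement about Grothendieck topologies, which Zorn's lemma reduces to a characterization of real closed fields. We then deloop.
\item The real spectrum of $A[t]$ has a basis of open sets that are convex in the variable $t$, by induction on degree. On such a set, both a locally constant sheaf and an $\A^1$-invariant sheaf take the same value as on its image in the real spectrum of $A$.
\end{enumerate}

Steps 2 and 3 replace the transfer argument of \cite{Bac18,ABEH}, although the excision in Step 2 is the one that underlies Morel's transfers \cite{Mor}. Step 3 is in the spirit of the axiomatic descriptions of separably real closed local rings, for which see \cite{JR}. Step 1 replaces \cite[Lemmas 6.2 and 6.3]{ABEH}; the use of $\mathrm{SL}_2$ to study the symmetry of $\Gm\wedge\Gm$ appears there and goes back to Morel.

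Step 4 follows the strategy of \cite[\S5]{ABEH}, from which we take the use of fiberwise intervals, the reparametrized straight-line homotopy, and the comparison with intervals of real numbers. The simplification there is Lemma \ref{lem:basis}, a variant of Thom's lemma that uses Laguerre's polar derivative. It removes the analysis of Dedekind cuts, constructible sets and valuation rings, and it yields a basis that is closed under intersection.

\subsection*{Organization}
There are two preliminary sections, independent of each other. In \S\ref{sec:loops} we carry out Steps 1 and 2, and in \S\ref{sec:ret} we find generators for the real-\'etale topology. Parts (1) and (2) of Theorem \ref{thm:intro} are proved in \S\ref{sec:comparison}, and part (3) in \S\ref{sec:telescope}.

\subsection*{Conventions}
Presheaves take values in spaces, and sheaves are not assumed hypercomplete. We identify a sieve with a subpresheaf of a representable presheaf; the sieve generated by an \'etale map is the realization of its \v Cech nerve. A Nisnevich cover is an \'etale family along which every field-valued point lifts. A motivic space is connected if it is so as a Nisnevich sheaf. Nisnevich sheaves satisfy excision, and the affine schemes in $\Sm_S$ are compact objects of $\Spc(S)$; see \cite[Appendix A]{BH} and \cite[Appendix C]{Hoy}. Equivalences of Zariski sheaves can be checked on affine schemes.

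\section{Motivic spheres and \texorpdfstring{$\rho$}{rho}-local loop spaces}\label{sec:loops}
A pointed motivic space $G$ is \emph{$\rho$-local} if $\rho^*:\Omega_\Gm G=\iMap_*(\Gm,G)\to G$ is an equivalence. In this section we show that the loop space of a telescope is $\rho$-local, and that $\rho$-local loop spaces have descent for two kinds of covers.

\subsubsection*{A quarter turn}
\begin{lem}\label{lem:rotation}
Let $f:\Gm\wedge K\to Y$ be a map in $\Spc(S)_*$, where $K=\Sigma K'$ is a suspension. If $f\circ(\rho\wedge\id_K)$ is null, then so is $(\rho\wedge\id_Y)\circ f$.
\end{lem}
\begin{proof}
Put $g=\id_\Gm\wedge f$. Then $g\circ(\id_\Gm\wedge\rho\wedge\id_K)$ is null, and $g\circ(\rho\wedge\id_\Gm\wedge\id_K)$ is the map in question. Moving $K'$ to the target by adjunction, we must show that a map out of $\Sigma(\Gm\wedge\Gm)$ which kills $\Sigma(\id\wedge\rho)$ also kills $\Sigma(\rho\wedge\id)$. A pointed map is null as soon as its underlying unpointed map factors through the final object. Moreover $\Sigma(P\wedge Q)$ is naturally equivalent to the join $P*Q$, the pushout of $P\leftarrow P\times Q\to Q$. So it suffices to prove that the unpointed maps
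\[
\rho*\id:S^0*\Gm\to\Gm*\Gm\qquad\text{and}\qquad\id*\rho:\Gm*S^0\to\Gm*\Gm
\]
differ by an equivalence of their sources.

The open cover by $\Gm\times\A^1$ and $\A^1\times\Gm$ identifies $\A^2\setminus0$ with $\Gm*\Gm$. Let $\sigma$ be the symmetry of the join, and let $\nu$ be the automorphism $x\mapsto-x$ of $\Gm$. Then $\sigma\circ(\nu*\id)$ corresponds to $(x,y)\mapsto(y,-x)$. This map is a product of elementary matrices, so it is $\A^1$-homotopic to the identity. Finally $\nu\rho=\rho\nu_0$, where $\nu_0$ exchanges the two points of $S^0$. Hence
\[
\rho*\id\simeq\sigma\circ(\nu*\id)\circ(\rho*\id)\simeq(\id*\rho)\circ\sigma\circ(\nu_0*\id).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rho-local}
For every $X\in\Spc(S)_*$, the loop space of $X[\rho^{-1}]$ is $\rho$-local.
\end{proposition}
\begin{proof}
Write $X_m=\mathbb G_m^{\wedge m}\wedge X$, and let $K=S^n\wedge U_+$ with $n\geq1$ and $U\in\Sm_S$ affine. Since $K$ and $\Gm\wedge K$ are compact, we have to show that the group homomorphism
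\[
(\rho\wedge\id_K)^*:\colim_m\,[\Gm\wedge K,X_m]\longrightarrow\colim_m\,[K,X_m]
\]
is bijective. It is surjective because $h:K\to X_m$ has the same class in the colimit as $\rho\wedge h=(\id_\Gm\wedge h)\circ(\rho\wedge\id_K)$. Its kernel is trivial by Lemma \ref{lem:rotation}.
\end{proof}

\subsubsection*{Two factorizations of $\rho$}
\begin{defn}
A \emph{sign-change cover} of a scheme $U$ is an \'etale morphism $D\to U$, where $D\subset\A^1_U$ is the zero scheme of a polynomial $f\in\mathscr O(U)[t]$ with $f(0)=1$ and $f(1)=-1$.
\end{defn}

Such morphisms are stable under base change. They need not be finite or surjective: the polynomial $1-2t$ gives $U[1/2]\to U$.

\begin{proposition}\label{prop:two-covers}
Let $Z\in\Spc(S)_*$ be such that $G=\Omega Z$ is $\rho$-local, and let $U\in\Sm_S$.
\begin{enumerate}
\item If $-1$ is a square in $\mathscr O(U)$, then $G(U)$ is contractible.
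\item $G$ satisfies \v Cech descent for every sign-change cover $D\to U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Restricting to $\Sm_U$, we may assume $U=S$. Put $M=\iMap_*(-,G)$, so that $M(S^0)=G$ and $M(\rho)$ is an equivalence.

(1) Let $q:\Gm\to\Gm$ be the squaring map. As $q\rho$ is null and $M(\rho)$ is invertible, $M(q)$ is null. By hypothesis $\rho$ factors through $q$. Thus the equivalence $M(\rho)$ is null, and $G\simeq*$.

(2) Let $\mathscr D$ be the sieve generated by $D\to S$, and say that a presheaf $H$ \emph{descends} if $H(S)\to\Map(\mathscr D,H)$ is an equivalence. This property passes to limits and retracts. For $N\in\Sm_S$ write $Z^N=Z(N\times-)$. If $N$ admits a map to $D$, then $\mathscr D\times N=N$, so $Z^N$ descends.

Point $W=\A^1\setminus D$ at $0$. Then $\rho$ is the composite of the pointed maps $1:S^0\to W$ and $f:W\to\Gm$, so $G$ is a retract of $M(W)$. Since $\Sigma W\simeq\A^1/W$, we have
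\[
M(W)\simeq\iMap_*(\Sigma W,Z)\simeq\fib(Z^{\A^1}\to Z^W).
\]
The preimage of $D$ under the \'etale map $\A^1_D\to\A^1$ is $D\times D$, in which the diagonal is open. Let $N\subset\A^1_D$ be obtained by deleting the rest of $D\times D$, and let $N'\subset N$ be the preimage of $W$. Then $N\to\A^1$ is \'etale and is an isomorphism over $D$. Nisnevich excision gives $M(W)\simeq\fib(Z^N\to Z^{N'})$. Both $N$ and $N'$ map to $D$, so $M(W)$ descends, and hence so does $G$.
\end{proof}

\section{Generators for the real-\'etale topology}\label{sec:ret}
In this section we recall the foundations we need, and show that the covers in Proposition \ref{prop:two-covers} account for all real-\'etale covers.

\subsubsection*{Real spectra and real points}
A point of $RX$ is a point of the scheme $X$ together with an ordering of its residue field. When $X$ is affine, the \emph{basic} open sets $\{f_1>0,\dots,f_n>0\}$ are quasi-compact and form a basis of $RX$ \cite[\S7.1]{BCR}. An \'etale map $X'\to X$ induces a local homeomorphism $RX'\to RX$ \cite[Proposition 1.8]{Sch}.

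A \emph{real point} of $X$ is a morphism $y:\Spec r\to X$ with $r$ a real closed field. It determines a point $[y]\in RX$. By the uniqueness of real closures, $y$ lifts along an \'etale map $X'\to X$ if and only if $[y]$ is in the image of $RX'$. A \emph{real-\'etale cover} is an \'etale family along which every real point lifts. In particular, Nisnevich covers are real-\'etale covers.

\begin{theorem}[{\cite[Theorem 1.3]{Sch}, \cite[Theorem B.10]{ES}}]\label{thm:scheiderer}
For every scheme $X$ there is an equivalence $\Shv(X_\ret)\simeq\Shv(RX)$, compatible with pullback in $X$. It takes the sheaf associated with an \'etale $X$-scheme $X'$ to the sheaf of sections of $RX'\to RX$.
\end{theorem}

We identify these two categories. If $k$ is a separable algebraic extension of a residue field of a ring $A$, we write $A^h_k$ for the filtered colimit of the \'etale $A$-algebras equipped with an $A$-algebra map to $k$. It is a henselian local ring with residue field $k$.

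\subsubsection*{Sign-change covers}
\begin{lem}\label{lem:field}
Let $k$ be a field that is not real closed and in which $-1$ is not a square. Then some separable $f\in k[t]$ with $f(0)=1$ and $f(1)=-1$ has no root in $k$.
\end{lem}
\begin{proof}
The characteristic is not $2$. Let $\mathscr N\subset k^\times$ be the set of norms $N(u)=N_{k(u)/k}(u)$, where $u\notin k$ is separable algebraic over $k$. It is closed under inversion. For such $u$, the polynomial
\[
g_u(t)=N_{k(u)/k}\bigl(1+(u-1)t\bigr)
\]
is a scalar multiple of the minimal polynomial of $1/(1-u)$. So it is irreducible and separable of degree at least $2$, with $g_u(0)=1$ and $g_u(1)=N(u)$. If $\mathscr N$ meets $-\mathscr N$, choose $u,v$ with $N(u)N(v)=-1$. Then $g_u\neq g_v$ because $-1$ is not a square, so these polynomials are coprime, and $f=g_ug_v$ has the required properties.

Suppose instead that $\mathscr N\cap-\mathscr N=\emptyset$. If $c$ is not a square, then $-c=N(\sqrt c)\in\mathscr N$. It follows that every element of $\mathscr N$ is a square, and that for $c\neq0$ exactly one of $\pm c$ is a square. Since $a^2+b^2=N(a+b\sqrt{-1})$ for $b\ne0$, the squares are closed under addition. They are therefore the nonnegative elements of an ordering, and $k$ has characteristic $0$. No $u\notin k$ has odd degree, since we would have $N(-u)=-N(u)$. Thus every polynomial of odd degree has a root. An ordered field with these properties is real closed \cite[Theorem 1.2.2]{BCR}, contrary to assumption.
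\end{proof}

\begin{theorem}\label{thm:generation}
The real-\'etale topology is the coarsest Grothendieck topology $\tau$ on $\Sm_S$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item Nisnevich covers are $\tau$-covers;
\item the empty family $\tau$-covers $U$ whenever $-1$ is a square in $\mathscr O(U)$;
\item sign-change covers are $\tau$-covers.
\end{enumerate}
\end{theorem}
\begin{proof}
The real-\'etale topology has these properties, the last by the intermediate value theorem. Let $\tau$ be any topology that has them, and let $\mathscr U$ be the sieve generated by a real-\'etale cover of $X\in\Sm_S$. Call an \'etale $X$-scheme \emph{good} if $\mathscr U$ pulls back to a $\tau$-covering sieve on it. This condition is $\tau$-local, and it holds for any \'etale $X$-scheme that maps to a good one. We must show that $X$ is good. By (a) we may assume $X=\Spec A$, and by (c) applied to $1-2t$ we may assume $1/2\in A$.

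Fix $x\in X$ and a separable closure of $\kappa(x)$. Call an intermediate field $k$ \emph{good} if $\Spec k\to X$ factors through a good \'etale $X$-scheme, and \emph{bad} otherwise. By (a), it suffices to show that $\kappa(x)$ is good for every $x$. Suppose that it is bad. The union of a chain of bad fields is bad, because \'etale maps are locally of finite presentation. So there is a maximal bad field $k$.

The members of the given cover are good, so $k$ is not real closed. The \'etale $X$-scheme $\Spec A[i]/(i^2+1)$ is good by (b), so $-1$ is not a square in $k$. Take $f\in k[t]$ as in Lemma \ref{lem:field}. It has degree at least $2$, so $f=1-2t+t(1-t)h$ with $h\neq0$. Lift $h$ to a polynomial $H$ of the same degree over $B=A^h_k$, and put
\[
F=1-2t+t(1-t)H,\qquad C=B[t]/(F).
\]
Then $C$ is finite \'etale over $B$. It is thus a finite product of henselian local rings, whose residue fields are the factors of $k[t]/(f)$. These are proper separable extensions of $k$, so they are good by maximality. By Hensel's lemma, $\Spec C\to X$ factors through a good \'etale $X$-scheme $V$.

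By finite presentation, there is an \'etale $A$-algebra $A'$ with a map to $k$ such that $H$ is defined over $A'$, and such that $D=\Spec A'[t]/(F)$ is \'etale over $A'$ and maps to $V$ over $X$. Then $D$ is good, and $D\to\Spec A'$ is a sign-change cover. By (c), $\Spec A'$ is good. Hence $k$ is good, a contradiction.
\end{proof}

\subsubsection*{Nisnevich-local sections}
The next lemma will be used to deloop. It is a weak form of the known acyclicity of real spectra of local rings (compare \cite[\S19.2]{Sch} and \cite[Lemma 4.12]{ABEH}), and it has a direct proof.

\begin{lem}\label{lem:sections}
If $P\in\Shv(X_\ret)$ has sections locally in the real-\'etale topology, then it has sections locally in the Nisnevich topology.
\end{lem}
\begin{proof}
We may assume $X=\Spec A$. Let $x\in X$, put $k=\kappa(x)$, and let $Rx\subset RX$ be the set of orderings of $k$. Cover the quasi-compact set $Rx$ by finitely many basic open sets, each meeting $Rx$, on which $P$ has a section. The functions $u_1,\dots,u_n$ that define them do not vanish at $x$, so after shrinking $X$ they are units. Now $RX$ is the disjoint union of the open sets $V_\epsilon=\{\epsilon_1u_1>0,\dots,\epsilon_nu_n>0\}$ for $\epsilon\in\{\pm1\}^n$. The sheaf $P$ has a section on each $V_\epsilon$ that meets $Rx$, and hence on the union $V$ of these.

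If $V_\epsilon$ misses $Rx$, then no ordering of $k$ makes all the $\epsilon_iu_i$ positive. So $-1$ is, in $k$, a sum of squares times monomials in the $\epsilon_iu_i$ \cite[Lemma 1.1.7]{BCR}. Shrinking $X$ again, we lift this expression to an element $s\in A$ with $s(x)=-1$ and $s\geq0$ on $V_\epsilon$. The \'etale $X$-scheme
\[
X_\epsilon=\Spec A[z,(2z-1)^{-1}]/(z^2-z+1+s)
\]
has the $k$-point $z=0$ over $x$. It has no real point over $V_\epsilon$, since $z^2-z+1$ is always positive. The fiber product $X'$ of these $X_\epsilon$ over $X$ has a $k$-point over $x$, and $RX'$ maps into $V$. Therefore $P(X')$ is nonempty.
\end{proof}

\section{Comparing homotopy invariant and locally constant sheaves}\label{sec:comparison}
\subsubsection*{Restriction to small sites}
For $E\in\Shv_\ret(\Sm_S)$ and $X\in\Sm_S$, let $E_X\in\Shv(RX)$ be the restriction of $E$ to the small site of $X$. A map $f:Y\to X$ in $\Sm_S$ induces $\gamma_f:f^*E_X\to E_Y$. These maps are compatible with composition, and $\gamma_f$ is an equivalence if $f$ is \'etale.

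\begin{lem}\label{lem:small}
The functor $e$ is fully faithful. A sheaf $E$ is locally constant if and only if $\gamma_q$ is an equivalence for every structure map $q:X\to S$. In that case every $\gamma_f$ is an equivalence.
\end{lem}
\begin{proof}
Since covers consist of \'etale maps, restriction to a small site commutes with sheafification, and so with colimits. The natural map $q^*F\to(eF)_X$ is thus a transformation between colimit preserving functors of $F$. If $F$ is associated with an \'etale $S$-scheme $S'$, both sides are associated with $X\times_SS'$. Hence the map is always an equivalence. Taking $X=S$ gives full faithfulness. Taking $F=E_S$ identifies $\gamma_q$ with the restriction to $X$ of the counit $e(E_S)\to E$, which gives the second claim. The last follows by two-out-of-three.
\end{proof}

For $V\subset RX$ open, let $\widetilde V\subset X$ be the sieve of those $T\to X$ in $\Sm_S$ for which $RT$ maps into $V$. Then
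\begin{equation}\label{eq:sieve}
E_X(V)\simeq\Map(\widetilde V,E).
\end{equation}
Indeed, cover $V$ by basic open sets in affine charts, and adjoin invertible square roots of their defining functions. This gives an \'etale map $X'\to X$ such that $RX'$ has image $V$. Both sides of \eqref{eq:sieve} are the limit of $E$ on its \v Cech nerve, because $X'\to\widetilde V$ is locally surjective. Under \eqref{eq:sieve}, restriction along a map of pairs $(X_1,V_1)\to(X,V)$ is induced by the unique map $\widetilde V_1\to\widetilde V$ over $X_1\to X$.

\subsubsection*{Convex open sets}
Fix $X=\Spec A$ in $\Sm_S$. We write $p$ both for $\A^1_X\to X$ and for the induced map of real spectra. Given a basic open set $U\subset R\A^1_X$ and a real point $y:A\to r$, put
\[
U_y=\{c\in r:[(y,c)]\in U\}.
\]
This is a finite union of open intervals with endpoints in $r\cup\{\pm\infty\}$. A nonzero polynomial over $r$ acquires no new roots in a larger real closed field, and has constant sign between its roots. So enlarging $r$ does not affect whether $U_y$ is empty. Consequently $[y]\in p(U)$ if and only if $U_y\neq\emptyset$.

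\begin{defn}
A \emph{convex open set} is a basic open set $U\subset R\A^1_X$ such that, for every real point $y$ of $X$, the set $U_y$ is a (possibly empty) interval.
\end{defn}

Convex open sets are quasi-compact and closed under finite intersections, and they include $R\A^1_X$.

\begin{lem}\label{lem:basis}
The convex open sets form a basis of $R\A^1_X$.
\end{lem}
\begin{proof}
Let $f\in A[t]$ be positive at $\xi\in R\A^1_X$. It suffices to find a convex open neighborhood of $\xi$ inside $\{f>0\}$. We use induction on the degree $d$ of $f$. For $d\leq1$, the set $\{f>0\}$ is itself convex. For $d\geq2$, consider
\[
g_n=(t-n)f'-d\cdot f\qquad(n\in\Z),
\]
which has degree less than $d$. Since $f(\xi)\ne0$, at most one $g_n$ vanishes at $\xi$. Choose $n$ such that neither $g_n$ nor $t-n$ vanishes at $\xi$. By induction, $\xi$ has a convex open neighborhood $V$ on which both have constant nonzero sign. The function $f/(t-n)^d$ has derivative $g_n/(t-n)^{d+1}$. It is therefore monotone on each interval $V_y$, by the mean value theorem for polynomials in the variable $1/(t-n)$. Hence $V\cap\{f>0\}$ is convex.
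\end{proof}

\begin{lem}\label{lem:local-sections}
Let $U\subset R\A^1_X$ be a basic open set. Every point of $p(U)$ is in the image of $RX'$ for some \'etale $X'\to X$ that lifts to $\widetilde U$. In particular, $p$ is an open map.
\end{lem}
\begin{proof}
Write $U=\{f_1>0,\dots,f_n>0\}$. Represent the point by $y:A\to r$, where $r$ is the real closure of its ordered residue field. Lift an element of $U_y$ to $c\in A^h_r$. The $f_i(c)$ have positive residues, so they are squares of units by Hensel's lemma. The element $c$ and these units are defined over an \'etale $A$-algebra $A'$ with a map to $r$. Take $X'=\Spec A'$, with the lift given by $c$.
\end{proof}

We use the standard description of sheaves in terms of a basis \cite[Proposition 1.1.4.4]{SAG}. Let $\mathscr B$ be a basis of a topological space that consists of quasi-compact sets and is closed under finite intersections. A presheaf $H$ is a sheaf if and only if it is right Kan extended from $\mathscr B$ and
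\begin{equation}\label{eq:basis}
H(U)\xrightarrow{\ \simeq\ }\lim_{\emptyset\neq I\subset\{1,\dots,n\}}H(U_I),\qquad U_I=\bigcap_{i\in I}U_i,
\end{equation}
whenever $U=U_1\cup\dots\cup U_n$ with $U,U_i\in\mathscr B$. So equivalences of sheaves are detected on $\mathscr B$. Also, if a presheaf $H$ satisfies \eqref{eq:basis}, then its sheafification is the right Kan extension of $H|_{\mathscr B}$, and thus agrees with $H$ on $\mathscr B$.

\begin{proposition}\label{prop:pullback}
For $F\in\Shv(RX)$ and $U$ a convex open set, $F(pU)\to(p^*F)(U)$ is an equivalence.
\end{proposition}
\begin{proof}
As $p$ is open, $p^*F$ is the sheafification of $U\mapsto F(pU)$. By Lemma \ref{lem:basis}, it suffices to check \eqref{eq:basis} for this presheaf and convex open sets $U=U_1\cup\dots\cup U_n$. For this we show that
\[
\colim_{I\neq\emptyset}\,p(U_I)\longrightarrow p(U)
\]
is an equivalence in $\Shv(RX)$. The finitely many open sets involved define a continuous surjection from $RX$ to a finite space, from which the map is pulled back. On a finite space, stalks detect equivalences, by induction: a nonempty open set is either the smallest neighborhood of a point or the union of two smaller open sets. So we may check on stalks.

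At $[y]\notin p(U)$ both stalks are empty. At $[y]\in p(U)$, the stalk of the source is the nerve of the cover of the nonempty interval $U_y$ by the intervals $(U_i)_y$. Embed the finitely many finite endpoints in $\mathbb R$, preserving their order. This gives a cover of a real interval by open intervals, with the same nerve. That nerve is contractible by the nerve theorem.
\end{proof}

\subsubsection*{Real-\'etale motivic spaces}
\begin{proposition}\label{prop:invariant}
For $E\in\Spc_\ret(S)$ and $U$ a convex open set, $E_X(pU)\to E_{\A^1_X}(U)$ is an equivalence.
\end{proposition}
\begin{proof}
Call a map of presheaves an \emph{$E$-equivalence} if $\Map(-,E)$ inverts it. Let $L\subset\A^1$ be the open subscheme on which the denominator of
\[
\lambda(s)=\frac{s^2}{s^2+(1-s)^2}
\]
is invertible. It contains the sections $0$ and $1$, where $\lambda$ takes the values $0$ and $1$, and we have $0\leq\lambda\leq1$ at all real points. The inclusion $L\to\A^1$ is both a monomorphism and a real-\'etale cover. Since $E$ is $\A^1$-invariant, $L\times P\to P$ is an $E$-equivalence for representable $P$, and hence for every presheaf $P$.

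By \eqref{eq:sieve}, we must show that $\widetilde U\to\widetilde{pU}$ is an $E$-equivalence. Let $Q$ be its image presheaf. The inclusion $Q\subset\widetilde{pU}$ is locally surjective by Lemma \ref{lem:local-sections}, so it is an $E$-equivalence. Since $Q$ is a colimit of representables and colimits are universal, it remains to treat $P=\widetilde U\times_XT\to T$ for $T\to X$ in $Q$. Here $P\subset\A^1_T$ has a section $c$. By convexity, the formula
\[
(s,t)\longmapsto(1-\lambda(s))\,t+\lambda(s)\,c
\]
defines a map $L\times P\to P$. It is a homotopy from the identity to the composite $P\to T\xrightarrow{c}P$. So $P\to T$ is an $E$-equivalence.
\end{proof}

\begin{theorem}\label{thm:comparison}
A real-\'etale sheaf $E$ on $\Sm_S$ is $\A^1$-invariant if and only if it is locally constant. Thus $e$ induces an equivalence $\Shv(S_\ret)\simeq\Spc_\ret(S)$. Every pointed object of $\Spc_\ret(S)$ is $\rho$-local.
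\end{theorem}
\begin{proof}
For $X\in\Sm_S$ affine and $U\subset R\A^1_X$ a convex open set, consider
\[
E_X(pU)\xrightarrow{\ \simeq\ }(p^*E_X)(U)\xrightarrow{\ \gamma_p\ }E_{\A^1_X}(U),
\]
where the first map is an equivalence by Proposition \ref{prop:pullback}. If $E$ is locally constant, then $\gamma_p$ is an equivalence by Lemma \ref{lem:small}. Taking $U=R\A^1_X$ gives $E(X)\simeq E(\A^1_X)$, so $E$ is $\A^1$-invariant.

Conversely, let $E$ be $\A^1$-invariant. The composite is an equivalence by Proposition \ref{prop:invariant}, so $\gamma_p$ is an equivalence of sheaves by Lemma \ref{lem:basis}. Locally on its source, any smooth $q:Y\to S$ is a composite of \'etale maps and projections $\A^1_X\to X$ with $X$ affine. Hence $\gamma_q$ is an equivalence, and $E$ is locally constant. The equivalence of categories now follows from Lemma \ref{lem:small}.

Finally, for $X$ affine, $R(\Gm\times X)$ is the disjoint union of the convex open sets $\{t>0\}$ and $\{t<0\}$. Both have image $RX$, and they contain the sections $1$ and $-1$ respectively. By Proposition \ref{prop:invariant}, restriction along these sections is an equivalence $E(\Gm\times X)\to E(X)\times E(X)$. Taking fibers over a base point in the first factor shows that $E$ is $\rho$-local.
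\end{proof}

\section{Real-\'etale descent and \texorpdfstring{$\rho$}{rho}-periodization}\label{sec:telescope}
We now combine the preceding sections to prove part (3) of Theorem \ref{thm:intro}.

\begin{proposition}\label{prop:descent}
Let $Z\in\Spc(S)_*$ be such that $G=\Omega Z$ is $\rho$-local. Then $G$ is a real-\'etale sheaf. If $Z$ is connected, then $Z$ is a real-\'etale sheaf as well.
\end{proposition}
\begin{proof}
Declare a sieve $\mathscr U\subset X$ to be $\tau$-covering if $\Map(-,G)$ inverts its pullback along every $T\to X$ in $\Sm_S$. This defines a Grothendieck topology. Indeed, suppose that $\mathscr U$ is $\tau$-covering and that a sieve $\mathscr V\subset X$ becomes $\tau$-covering on each member of $\mathscr U$. Writing $\mathscr U$ and $\mathscr V$ as colimits of representables, we see that $\Map(-,G)$ inverts the inclusions of $\mathscr U\cap\mathscr V$ into both. So it inverts $\mathscr V\to X$, and the same argument applies after any base change.

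By Proposition \ref{prop:two-covers}, whose hypotheses on $U$ and $D$ are stable under base change, $\tau$ satisfies the conditions of Theorem \ref{thm:generation}. Hence $G$ is a real-\'etale sheaf.

Now let $Z$ be connected, and let $Z'$ be its real-\'etale sheafification. Sheafification is left exact, so $\Omega Z\to\Omega Z'$ is an equivalence. For $z\in Z'(X)$, the paths from $z$ to the base point form a sheaf on $X_\ret$, which has sections real-\'etale locally because $Z$ is connected. By Lemma \ref{lem:sections} it has sections Nisnevich locally. Thus $Z'$ is connected as a Nisnevich sheaf. A map of pointed connected objects in an $\infty$-topos is an equivalence if it is so on loop objects \cite[Lemma 7.2.2.11]{HTT}. Therefore $Z\simeq Z'$.
\end{proof}

\begin{theorem}\label{thm:telescope}
Let $X\in\Spc(S)_*$ be connected. Then $X[\rho^{-1}]\in\Spc_\ret(S)$, and for every $E\in\Spc_\ret(S)$ the map
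\[
\Map(X[\rho^{-1}],E)\longrightarrow\Map(X,E)
\]
is an equivalence. The same holds for pointed maps when $E$ is pointed.
\end{theorem}
\begin{proof}
The space $Z=X[\rho^{-1}]$ is the motivic localization of the telescope $Z_0$ formed in Nisnevich sheaves, and $Z_0$ is connected. It follows that $Z$ is connected. To see this, note that any subsheaf of an $\A^1$-invariant sheaf is $\A^1$-invariant, since restriction along the zero section is a monomorphism with a section. So the component of the base point in $Z$ is a motivic space. The map $Z_0\to Z$ factors through it, and hence so does $\id_Z$.

Propositions \ref{prop:rho-local} and \ref{prop:descent} now give $Z\in\Spc_\ret(S)$. For any base point, $E$ is $\rho$-local by Theorem \ref{thm:comparison}, so $\Map_*(-,E)$ inverts each map in the telescope. This proves the pointed statement. The unpointed statement follows by comparing fibers over $E(S)$.
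\end{proof}

\begin{rem}[Other descriptions of the localization]
The two further assertions of \cite[Theorem 6.12]{ABEH} also follow. Let $X$ be connected. First, $X[\rho^{-1}]$ is $\rho$-local by Theorem \ref{thm:comparison}, so it is the $\rho$-localization of $X$.

Second, let $J_\rho$ be the free $\mathscr E_1$-algebra in $\Spc(S)_*$ on the object $\rho:S^0\to\Gm$ under the unit, and put $Z=J_\rho\wedge X$. Then $Z$ is connected, and multiplication gives a retraction of $\rho\wedge\id:Z\to\Gm\wedge Z$. The proof of Proposition \ref{prop:rho-local}, with this retraction in place of passage to the colimit, shows that $\Omega Z$ is $\rho$-local. So $Z\in\Spc_\ret(S)$ by Proposition \ref{prop:descent}. The localization $\Spc(S)_*\to\Spc_\ret(S)_*$ is a symmetric monoidal left adjoint, so it preserves free algebras. Since it inverts $\rho$, it inverts $S^0\to J_\rho$. Hence $J_\rho\wedge X\simeq X[\rho^{-1}]$.
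\end{rem}

\end{document}
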